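\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\erfi}{erfi}
\DeclareMathOperator{\arccoth}{arccoth}
\newcommand{\detp}{{\det}_+}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\De}{D_{\rm edge}}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1:}}

\begin{document}

\title{Characteristic polynomials of complex symmetric, self-dual, and Ginibre matrices: A short derivation of the bulk and edge limits}
\author{Claude}
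\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akemann, Ayg\"un, Kieburg and P\"a{\ss}ler determined the bulk and edge limits of the average of $k$ pairs of characteristic polynomials in the Gaussian non-Hermitian ensembles of classes A, AI$^\dag$ and AII$^\dag$. We give a short and complete proof of their theorems. It rests on the observation that the average is an Itzykson--Zuber integral already at finite matrix size, with a matrix version of the incomplete Gamma-function inserted. This insertion tends to a constant in the bulk and to a Gaussian integral at the edge. The only asymptotic input is the Gaussian shape of the scalar function $t^ne^{-t}$, and one argument covers all three classes and every $k$. No Grassmann variables, zonal polynomials or expansions about a saddle point manifold are needed.
\end{abstract}

\section{Introduction}

Random matrices with complex eigenvalues, beginning with those of Ginibre~\cite{Ginibre}, provide reference statistics for dissipative quantum chaos~\cite{GHS}. They fall into 38 symmetry classes~\cite{KSUS}, but numerical evidence points to only three kinds of local bulk statistics~\cite{Hamazaki}. These are represented by complex Ginibre matrices (class A), complex symmetric matrices (class AI$^\dag$) and complex self-dual matrices (class AII$^\dag$).

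Averages of characteristic polynomials allow one to compare the three classes analytically. Akemann, Ayg\"un, Kieburg and P\"a{\ss}ler~\cite{AAKP} found their local limits for any number $k$ of pairs. The bulk limit is an integral over a classical compact group, and the edge limit is a quartic matrix integral. For class A the limits had been obtained by Dea\~no and Simm~\cite{DS} from the determinantal formula of~\cite{AV}. The group integrals also appear as replica $\sigma$-models in~\cite{NK,KKR,CXLR}, and the case $k=1$ is presented again in~\cite{Paessler}.

For the other two classes the known route has two parts. The first is a duality, which trades the random matrix for one of size $2k$. It has been derived with Grassmann variables~\cite{NK,AAKP,KKR}, diffusion equations~\cite{LZ} and zonal polynomials~\cite{SS,Forrester}. The second is a saddle point analysis of the dual integral. In the bulk, a block determinant is expanded about a manifold of maxima and the massive modes are integrated out. The edge needs a second expansion, and~\cite{AAKP} uses two further ones for a single pair in class AII$^\dag$. The estimates away from the maxima are only sketched there.

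In the present work we replace the second part by an exact identity. The polar decomposition merges the two sets of spectral parameters into one matrix $X_U$, and the normalised average becomes
\[
\int_{\cG}d\mu(U)\,e^{\frac12\Tr X_U}\,Q_n(X_U).
\]
The exponential is already the integrand of the bulk limit. The function $Q_n$ generalises the regularised incomplete Gamma-function, and its limit follows from dominated convergence.

The identity has several precursors. For coinciding spectral parameters the dual integral reduces to eigenvalues~\cite{NK,KKR,Forrester}. In class A it is then a gap probability of a Wishart matrix, which is how the edge limit of the moments is obtained in~\cite{DS}. A different probabilistic formula for class A, in terms of random partitions, is given in~\cite{SS}. Lemma~\ref{lem:polar} is a form of Gelfand's trick for bi-invariant measures. Applied to zonal polynomials it underlies the splitting formulas used in~\cite{SS,Forrester}, and the passage from one to two matrix arguments by a group average is classical~\cite{James}. Our derivation of the duality is the usual fermionic one, rewritten with Wick's theorem. What is new, to our knowledge, is the identity for distinct spectral parameters and the proof of the limits that it gives.

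Section~\ref{sec:finite} defines the ensembles and derives the identity, Proposition~\ref{prop:exact}. In Section~\ref{sec:limit} we take its large-$N$ limit and evaluate the case of a single pair. The main results, Theorems~\ref{thm:bulk} and~\ref{thm:edge}, follow in Section~\ref{sec:k}. They are Theorems~4.1 and~4.2 of~\cite{AAKP}. We conclude in Section~\ref{sec:concl}. The normalisation constants at the edge are evaluated in Appendix~\ref{app}.

\section{Finite-$N$ results}\label{sec:finite}

\subsection{Definition of the ensembles and of their duals}

The $n\times n$ complex matrix $J$ has a density proportional to $\exp[-\Tr JJ^\dag]$ on one of the following three linear spaces, where $\Sigma_y=\left(\begin{smallmatrix}0&-\ii\one_N\\ \ii\one_N&0\end{smallmatrix}\right)$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c|c|c|c}
class & constraint & $n$ & $s$ & $\nu$ & $A\in\cM$ & $\cG$\\ \hline
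A & none & $N$ & $1$ & $0$ & $\diag(A_1,A_1)$ & ${\rm U}(k)$\\
AI$^\dag$ & $J^T=J$ & $N$ & $1/\sqrt2$ & $1$ & $\left(\begin{smallmatrix}A_1&A_2\\-A_2^*&A_1^*\end{smallmatrix}\right)$ & ${\rm USp}(2k)$\\
AII$^\dag$ & $J^T=\Sigma_yJ\Sigma_y$ & $2N$ & $1/\sqrt2$ & $-1$ & real $2k\times2k$ & ${\rm O}(2k)$
\end{tabular}
\end{center}
For $Z=\diag(z_1,\ldots,z_k)$ and $W=\diag(w_1,\ldots,w_k)$ we study
\begin{equation}\label{G}
G_k(Z,W)=\Big\langle\prod_{j=1}^k\det[z_j-J/s]\det[w_j-J^\dag/s]\Big\rangle,\qquad F_k(Z,W)=\frac{G_k(Z,W)}{G_k(0,0)}.
\end{equation}
Scalars stand for multiples of the identity, and $^*$ is complex conjugation. The variables called $Z$ and $W^*$ in~\cite{AAKP} are our $sZ$ and $sW$. Since $e^{\ii\theta}J$ is distributed like $J$, we have
\begin{equation}\label{rot}
F_k(e^{\ii\theta}Z,e^{-\ii\theta}W)=F_k(Z,W).
\end{equation}

The table also defines a real algebra $\cM$ of $2k\times2k$ matrices, with $A_1,A_2\in\mathbb C^{k\times k}$. It carries the Lebesgue measure $[dA]$ in the independent real components. Its unitary elements form the group $\cG$, with normalised Haar measure $d\mu$, and its Hermitian elements form the vector space $\cH$. We write $\hat Z=\diag(Z,Z)$, which lies in $\cH$ when $Z$ is real. For $S\in\cH$ we let $\detp(S)^\alpha$ equal $(\det S)^\alpha$ if $S>0$, and zero otherwise.

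Two classical facts about real, complex and quaternion matrices will be used~\cite[Ch.~3]{LogGas}. Every $B\in\cM$ has a polar decomposition $B=(BB^\dag)^{1/2}V$ with $V\in\cG$. Moreover, Wishart's Jacobian reads
\begin{equation}\label{wishart}
\int_\cM[dA]\,f(AA^\dag)=c\int_\cH[dS]\,\detp(S)^{\nu/2}f(S)
\end{equation}
for measurable $f\geq0$. Here and below, $c$ is a positive constant whose value is not needed.

\subsection{Two elementary lemmas}

\begin{lemma}[Gaussian determinants and Pfaffians]\label{lem:wick}
Let $K$ be a fixed complex matrix, and let the real and imaginary parts of the entries of $R$ be centred and jointly Gaussian. Then $\langle\det[K-R]\rangle$ depends on the law of $R$ only through the numbers
\begin{equation}\label{minor}
\langle R_{pq}R_{p'q'}-R_{pq'}R_{p'q}\rangle .
\end{equation}
If $K$ and $R$ are antisymmetric of even size, then $\langle\Pf[K-R]\rangle$ depends on it only through
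\begin{equation}\label{pfminor}
\langle R_{pq}R_{p'q'}-R_{pp'}R_{qq'}+R_{pq'}R_{qp'}\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Write the determinant or Pfaffian as a signed sum over all permutations and apply Wick's theorem to each product. Every contraction of two factors gives a covariance $\langle R_{pq}R_{p'q'}\rangle$. For a fixed pattern of contractions, the signed sum antisymmetrises each covariance: in its two column indices for the determinant, and in all four indices for the Pfaffian. These antisymmetrisations are fixed multiples of~\eqref{minor} and~\eqref{pfminor}.
\end{proof}

\begin{lemma}[Exchange of factors]\label{lem:polar}
For $P\in\cH$ with $P>0$ and measurable $f\geq0$,
\begin{equation}
\int_\cM[dA]\,f(AA^\dag,A^\dag PA)=\int_\cM[dA]\int_\cG d\mu(U)\,f\big(AA^\dag,U^\dag P^{1/2}AA^\dag P^{1/2}U\big).
\end{equation}
\end{lemma}

\begin{proof}
The substitution $A\to AU$ preserves $[dA]$ and $AA^\dag$. On the left we may therefore replace $A^\dag PA$ by $U^\dag B^\dag BU$, with $B=P^{1/2}A$, and average over $U$. The polar decomposition gives $B^\dag B=V^\dag BB^\dag V$, and the Haar measure absorbs $V$.
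\end{proof}

\subsection{Statement and derivation of the exact formula}

For $X\in\cH$ we define
\begin{equation}\label{Q}
Q_n(X)=\frac{\int_\cH[dS]\,\detp(S)^{\nu/2}\,g_n(X+S)}{\int_\cH[dS]\,\detp(S)^{\nu/2}\,g_n(S)},\qquad g_n(S)=\detp(S)^{n/2}e^{-\frac12\Tr S}.
\end{equation}
In class A with $k=1$ and $x\geq0$, this is the familiar $Q_n(x)=\Gamma(N+1,x)/N!$.

\begin{proposition}[Group integral at finite $N$]\label{prop:exact}
In all three classes, for $N,k\geq1$ and $z_j,w_j\geq0$,
\begin{equation}\label{exact}
F_k(Z,W)=\int_\cG d\mu(U)\exp\Big[\frac12\Tr\hat ZU^\dag\hat WU\Big]\,Q_n(X_U),\qquad X_U=\hat W^{1/2}U\hat ZU^\dag\hat W^{1/2}.
\end{equation}
\end{proposition}

By continuity we may take $z_j,w_j>0$. Let $A\in\cM$ be random with density proportional to $\exp[-\frac12\Tr AA^\dag]$. We first derive the duality of~\cite{NK,LZ,AAKP,KKR},
\begin{equation}\label{dual}
G_k(Z,W)=\Big\langle\big(\det\hat W\,\det[\hat Z+A^\dag\hat W^{-1}A]\big)^{n/2}\Big\rangle,
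\end{equation}
by applying Lemma~\ref{lem:wick} to two Gaussian matrices $R_J$ and $R_A$ with $2\times2$ blocks. Throughout, the indices $p=(i,a)$, $q=(j,b)$ belong to the first block and $p'=(l,c)$, $q'=(m,d)$ to the second.

\runin{Class A} Take $K=\diag(\one_n\otimes Z,\one_n\otimes W)$ and
\[
R_J=\begin{pmatrix}J\otimes\one_k&0\\0&J^\dag\otimes\one_k\end{pmatrix},\qquad
R_A=\begin{pmatrix}0&-\one_n\otimes A_1^\dag\\ \one_n\otimes A_1&0\end{pmatrix}.
\]
For either matrix, \eqref{minor} vanishes unless the two rows lie in different blocks and so do the two columns. In that case it equals $\delta_{im}\delta_{jl}\delta_{ab}\delta_{cd}$ for both. Hence $\langle\det[K-R_J]\rangle=\langle\det[K-R_A]\rangle$, which is~\eqref{dual} after taking a Schur complement.

\runin{Classes AI$^\dag$ and AII$^\dag$} Let $T=\one_n$ and $\tau=\left(\begin{smallmatrix}0&\one_k\\-\one_k&0\end{smallmatrix}\right)$ in class AI$^\dag$, and let $T=\ii\Sigma_y$ and $\tau=\one_{2k}$ in class AII$^\dag$. These are real matrices of determinant one. The matrix $\tau$ commutes with $\hat Z$ and $\hat W$, and
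\[
T^T=T^{-1}=\nu T,\qquad\tau^T=\tau^{-1}=-\nu\tau,\qquad A^T\tau=\tau A^\dag .
\]
The matrix $M=TJ/s$ has density proportional to $\exp[-\frac12\Tr MM^\dag]$ on the space $M^T=\nu M$. The covariances are thus
\[
\langle M_{ij}M_{lm}\rangle=0,\qquad\langle M_{ij}M^*_{lm}\rangle=\delta_{il}\delta_{jm}+\nu\delta_{im}\delta_{jl},\qquad\langle A_{ca}A_{db}\rangle=\tau_{ab}\tau_{cd}.
\]
Take the antisymmetric matrices $K=\diag(T\otimes\tau\hat Z,T\otimes\tau\hat W)$ and
\[
R_J=\begin{pmatrix}M\otimes\tau&0\\0&M^*\otimes\tau\end{pmatrix},\qquad
R_A=\ii\begin{pmatrix}0&-\one_n\otimes A^T\\ \one_n\otimes A&0\end{pmatrix}.
\]
For either matrix, \eqref{pfminor} vanishes unless two indices lie in each block. In that case its first term for $R_J$, and the sum of its last two terms for $R_A$, are both
$(\delta_{il}\delta_{jm}+\nu\delta_{im}\delta_{jl})\tau_{ab}\tau_{cd}$, and the other terms are zero. Hence $\langle\Pf[K-R_J]\rangle=\langle\Pf[K-R_A]\rangle$.

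It remains to identify the Pfaffians. The determinant of $K-R_J$ is the square of the product in~\eqref{G}. The Schur complement of the lower right block of $K-R_A$ is
\[
T\otimes\tau\hat Z-T^{-1}\otimes A^T\tau^{-1}\hat W^{-1}A=T\otimes\tau(\hat Z+A^\dag\hat W^{-1}A),
\]
so its determinant is the square of the quantity averaged in~\eqref{dual}. The Pfaffians therefore equal these two quantities up to signs. The first sign does not depend on $J$ because both sides are polynomials. The second does not depend on $A$ because both sides are continuous and never vanish. The two signs agree, as one sees at $J=0$ and $A=0$. This proves~\eqref{dual}.

\runin{From the duality to the group integral} Apply Lemma~\ref{lem:polar} with $P=\hat W^{-1}$ to~\eqref{dual}. With $S=AA^\dag$, the product of determinants becomes
\[
\det\hat W\,\det[\hat Z+U^\dag\hat W^{-1/2}S\hat W^{-1/2}U]=\det[X_U+S].
\]
By~\eqref{wishart} we obtain
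\[
G_k(Z,W)=c\int_\cG d\mu(U)\,e^{\frac12\Tr X_U}\int_\cH[dS]\,\detp(S)^{\nu/2}g_n(X_U+S).
\]
Dividing by the limit $Z,W\to0$ gives~\eqref{exact}.\hfill$\square$

\section{Large-$N$ limits}\label{sec:limit}

\subsection{Limit of the incomplete Gamma-function}

Fix $r\geq0$. Put $\kappa=1$ if $r\neq1$, and $\kappa=n^{\nu/2}$ if $r=1$.

\begin{lemma}\label{lem:Q}
Uniformly for $Y$ in bounded subsets of $\cH$, we have $\kappa^kQ_n(nr^2+\sqrt nY)\to Q_\infty(Y)$. Here $Q_\infty=(1-r^2)^{\nu k}$ for $r<1$, $Q_\infty=0$ for $r>1$, and
\begin{equation}\label{Qinf}
Q_\infty(Y)=\frac{\int_\cH[dS]\,\detp(S)^{\nu/2}\exp[-\frac14\Tr(S+Y)^2]}{\int_\cH[dS]\exp[-\frac14\Tr S^2]}\qquad\text{for }r=1.
\end{equation}
\end{lemma}

\begin{proof}
Let $b=1-r^2$ and $\phi_n(H)=g_n(n+\sqrt nH)/g_n(n)$. Substituting $S=nb+\sqrt nH$ in the numerator of~\eqref{Q}, and $S=n+\sqrt nH$ in the denominator, gives
\[
Q_n(nr^2+\sqrt nY)=\frac{L_n(b,Y)}{L_n(1,0)},\qquad L_n(b,Y)=\int_\cH[dH]\,\detp\Big(b+\frac H{\sqrt n}\Big)^{\nu/2}\phi_n(H+Y).
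\]
The function $\phi_n(H)$ vanishes unless all $2k$ eigenvalues $h$ of $H$ exceed $-\sqrt n$, and then
\[
\phi_n(H)=\prod_h\exp\Big[-\frac12\int_0^h\frac{t\,dt}{1+t/\sqrt n}\Big].
\]
Each integral tends to $h^2/2$ and is at least $\int_0^{|h|}t\,dt/(1+t)\geq(|h|-1)/2$. By compactness it suffices to treat convergent sequences $Y_n\to Y$. For these, in terms of the operator norm,
\[
\phi_n(H+Y_n)\to e^{-\frac14\Tr(H+Y)^2},\qquad\phi_n(H+Y_n)\leq Ce^{-\|H\|/4}.
\]
Note also that $\detp(S)^{\nu/2}e^{-\|S\|/4}$ is integrable, by~\eqref{wishart}.

If $b=0$, the determinant in $L_n$ is $n^{-\nu k/2}\detp(H)^{\nu/2}$. Dominated convergence shows that $\kappa^kL_n(0,Y_n)$ tends to the numerator of~\eqref{Qinf}.

If $b\neq0$, the determinant is bounded on $\|H\|\leq|b|\sqrt n/2$ and tends to $\detp(b\one_{2k})^{\nu/2}$. On the complement we set $S=b+H/\sqrt n$, so that $\|H\|\geq(\sqrt n-1)|b|/2+\|S-b\|$. Its contribution is at most
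\[
C\,n^{(\dim\cH)/2}\,e^{-(\sqrt n-1)|b|/8}\int_\cH[dS]\,\detp(S)^{\nu/2}e^{-\|S-b\|/4}\longrightarrow0 .
\]
Thus $L_n(b,Y_n)\to\detp(b\one_{2k})^{\nu/2}\int_\cH[dH]\,e^{-\frac14\Tr H^2}$. The case $b=1$ gives the denominator.
\end{proof}

\subsection{Local limit in the bulk and at the edge}

The local scaling at a point $z_0$ with $|z_0|\leq1$ is
\begin{equation}\label{zoom}
Z=\sqrt n\,z_0+\chi,\qquad W=\sqrt n\,z_0^*+\eta,
\end{equation}
with fixed complex diagonal $k\times k$ matrices $\chi$ and $\eta$. Our $\eta$ is the $\eta^*$ of~\cite{AAKP}. If $z_0=re^{\ii\theta}$, then~\eqref{rot} lets us replace $(z_0,\chi,\eta)$ by $(r,e^{-\ii\theta}\chi,e^{\ii\theta}\eta)$. In all proofs we therefore take $z_0=r\in[0,1]$. We set
\begin{equation}
\Psi_{N,k}(\chi,\eta)=\kappa^k\exp\big[-knr^2-\sqrt n\,r\Tr(\chi+\eta)\big]F_k(Z,W).
\end{equation}
Observe that $Q_\infty$, being a constant or the integral~\eqref{Qinf}, extends to an entire function of the complex matrix $Y$.

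\begin{proposition}[Local limit for any $k$]\label{prop:limit}
Locally uniformly in $(\chi,\eta)\in\mathbb C^{2k}$,
\begin{equation}\label{master}
\lim_{N\to\infty}\Psi_{N,k}(\chi,\eta)=\int_\cG d\mu(U)\exp\Big[\frac12\Tr\hat\chi U^\dag\hat\eta U\Big]\,Q_\infty(U\hat\chi U^\dag+\hat\eta).
\end{equation}
\end{proposition}

\runin{Positive arguments} Let $\chi_j,\eta_j>0$. Proposition~\ref{prop:exact} states that
\[
\Psi_{N,k}(\chi,\eta)=\int_\cG d\mu(U)\exp\Big[\frac12\Tr\hat\chi U^\dag\hat\eta U\Big]\,\kappa^kQ_n(nr^2+\sqrt nY_n),
\]
where $Y_n=r\hat\eta+V_nU\hat\chi U^\dag V_n$ and $V_n=(r+\hat\eta/\sqrt n)^{1/2}$. As $Y_n\to r(U\hat\chi U^\dag+\hat\eta)$ uniformly in $U$, Lemma~\ref{lem:Q} gives~\eqref{master}. The factor $r$ can be dropped because $Q_\infty$ is constant for $r<1$.

\runin{Complex arguments} Let $u$ run through the $2k$ numbers $z_j$ and $w_j$. H\"older's inequality, \eqref{rot} and~\eqref{exact} give
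\[
|F_k(Z,W)|\leq\prod_uF_k(|u|\one_k,|u|\one_k)^{1/(2k)}=\prod_ue^{|u|^2/2}\,Q_n(|u|^2)^{1/(2k)}.
\]
We have $|z_j|^2=nr^2+2\sqrt n\,r\operatorname{Re}\chi_j+|\chi_j|^2$, and likewise for $w_j$. By Lemma~\ref{lem:Q}, the entire functions $\Psi_{N,k}$ are therefore bounded on compact sets, uniformly in $N$. By Montel's theorem they form a normal family. Every limit point agrees with the right hand side of~\eqref{master} on $(0,\infty)^{2k}$, and hence everywhere.\hfill$\square$

\subsection{A single pair of characteristic polynomials}

The next statement contains Theorem~3.2 and Proposition~3.3 of~\cite{AAKP}. It identifies the function $\De$ that enters Theorem~\ref{thm:edge}.

\begin{theorem}[Local limits for $k=1$]\label{thm:one}
In the scaling~\eqref{zoom}, $e^{-zw}F_1(z,w)\to(1-|z_0|^2)^\nu$ if $|z_0|<1$. If $|z_0|=1$, then $n^{\nu/2}e^{-zw}F_1(z,w)\to\De(y)$, where $y=(z_0^*\chi+z_0\eta)/\sqrt2$ and
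\begin{gather}
\De^{\rm A}(y)=\frac12\erfc(y),\qquad\De^{\rm AI^\dag}(y)=\frac{e^{-y^2}}{\sqrt{2\pi}}-\frac y{\sqrt2}\erfc(y),\label{edge1}\\
\De^{\rm AII^\dag}(y)=e^{-y^2/2}\bigg[\frac1{2\sqrt\pi}\int_0^{1/\sqrt2}du\,\frac{e^{-y^2(1-u^2)}}{1-u^2}-\frac{\sqrt\pi}4\erfc(y)\erfi\Big(\frac y{\sqrt2}\Big)\bigg].\label{edge2}
\end{gather}
\end{theorem}

Here $\erfi(x)=\frac2{\sqrt\pi}\int_0^xe^{t^2}dt$. The first term in the bracket is written in~\cite{AAKP} as $-\ii\sqrt\pi$ times Owen's function at $(\sqrt2y,\ii/\sqrt2)$. The factors $N^{\pm1/2}$ observed there come from the homogeneity of the Jacobian in~\eqref{wishart}.

For $k=1$ we have $\Psi_{N,1}=e^{\chi\eta}\kappa e^{-zw}F_1(z,w)$, and the right hand side of~\eqref{master} is $e^{\chi\eta}Q_\infty(\chi+\eta)$. This settles the bulk and shows that $\De(y)=Q_\infty(\sqrt2y)$. By analyticity it suffices to evaluate~\eqref{Qinf} for real $y$.

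\runin{Classes A and AI$^\dag$} Here $S=t\one_2$, so $\De(y)=(2\pi)^{-1/2}\int_0^\infty dt\,t^\nu e^{-(t+\sqrt2y)^2/2}$. This is~\eqref{edge1}.

\runin{Class AII$^\dag$} Let $t\pm\varrho$ be the eigenvalues of the real symmetric $2\times2$ matrix $S$. After the angular integration, $[dS]$ is proportional to $\varrho\,d\varrho\,dt$. With $v=\sqrt{t^2-\varrho^2}$, the measure $\detp(S)^{-1/2}\varrho\,d\varrho\,dt$ becomes $dv\,dt$ on $0<v<t$. Thus
\[
\De(y)=\frac1{\sqrt{2\pi}}\int_0^\infty dv\int_v^\infty dt\,e^{v^2/2-t^2-\sqrt2ty-y^2}.
\]
On the integrand, $\partial_y+y$ acts as $\partial_t/\sqrt2$, so $\De'+y\De=-\erfc(y)/\sqrt8$. Since $\De(y)\leq e^{-y^2}\De(0)$ for $y\geq0$, it follows that
\begin{equation}\label{edge3}
e^{y^2/2}\De(y)=\frac1{\sqrt8}\int_y^\infty dt\,e^{t^2/2}\erfc(t).
\end{equation}
The bracket in~\eqref{edge2} also vanishes at $+\infty$. When it is differentiated, the two terms $\mp\frac12e^{-y^2}\erfi(y/\sqrt2)$ cancel and $-e^{y^2/2}\erfc(y)/\sqrt8$ remains. It therefore equals~\eqref{edge3}.\hfill$\square$

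\medskip
The tails stated in~\cite{AAKP} can be read off from~\eqref{edge1} and~\eqref{edge3}. One inserts $\erfc(-x)=2-\erfc(x)$ and the expansions for $x\to+\infty$,
\[
\erfc(x)=\frac{e^{-x^2}}{\sqrt\pi x}\Big(1-\frac1{2x^2}+O(x^{-4})\Big),\qquad\int_0^xdt\,e^{t^2/2}=e^{x^2/2}\Big(\frac1x+\frac1{x^3}+O(x^{-5})\Big).
\]
As $y\to+\infty$, this gives $\De\sim e^{-y^2}/(2\sqrt\pi y)$ in class A and $\De\sim e^{-y^2}/(\sqrt{8\pi}y^2)$ in the other two classes. As $y\to-\infty$, the same two expressions describe $\De^{\rm A}-1$ and $\De^{\rm AI^\dag}+\sqrt2y$, respectively, while $\De^{\rm AII^\dag}=-(y^{-1}+y^{-3})/\sqrt2+O(y^{-5})$.

\section{Expectation values for $k$ pairs of characteristic polynomials}\label{sec:k}

The quantity considered in~\cite{AAKP} is, in the scaling~\eqref{zoom},
\begin{equation}
\widehat D_{N,k}=\frac{D_{N,k}(Z,W)}{\prod_{j=1}^kD_{N,1}(z_j,w_j)},\qquad D_{N,k}(Z,W)=\frac{G_k(Z,W)}{\langle|\det[\sqrt nz_0-J/s]|^{2k}\rangle}.
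\end{equation}
The last denominator is $G_k(Z,W)$ at $\chi=\eta=0$. For $z_0=r$ we thus have
\begin{equation}\label{ratio}
\widehat D_{N,k}=\frac{\Psi_{N,k}(\chi,\eta)}{\Psi_{N,k}(0,0)}\prod_{j=1}^k\frac{\Psi_{N,1}(0,0)}{\Psi_{N,1}(\chi_j,\eta_j)}.
\end{equation}

\subsection{Bulk limit}

\begin{theorem}[Bulk limit for $k$ pairs]\label{thm:bulk}
Let $|z_0|<1$. In all three classes, locally uniformly in $(\chi,\eta)\in\mathbb C^{2k}$,
\begin{equation}
\lim_{N\to\infty}\widehat D_{N,k}=e^{-\Tr\chi\eta}\int_\cG d\mu(U)\exp\Big[\frac12\Tr\hat\chi U^\dag\hat\eta U\Big].
\end{equation}
\end{theorem}

\begin{proof}
Insert~\eqref{master} into~\eqref{ratio}. The function $Q_\infty$ is a non-zero constant and cancels.
\end{proof}

\subsection{Edge limit}

\begin{theorem}[Edge limit for $k$ pairs]\label{thm:edge}
Let $|z_0|=1$, $y_j=(z_0^*\chi_j+z_0\eta_j)/\sqrt2$ and
\[
I_k(\chi,\eta)=\int_\cM[dA]\exp\Big[-\frac1{\sqrt2}\Tr A^\dag A\hat\chi-\frac1{\sqrt2}\Tr AA^\dag\hat\eta-\frac12\Tr(A^\dag A)^2\Big].
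\]
In all three classes, locally uniformly wherever the denominator does not vanish,
\begin{equation}\label{edgek}
\lim_{N\to\infty}\widehat D_{N,k}=\frac{I_k(z_0^*\chi,z_0\eta)}{\widetilde Z_k\prod_{j=1}^ke^{y_j^2}\De(y_j)},\qquad\widetilde Z_k=\frac{I_k(0,0)}{\De(0)^k}.
\end{equation}
With $\gamma_{ab}=\Gamma(\frac{a+b-1}2)$ and $f_{ab}=\frac{2^{b/2}}{2a-1}\,{}_2F_1(\frac{5-2b}4,\frac{2a-1}4;\frac{2a+3}4;\frac12)$, the constants are
\begin{equation}\label{constants}
\begin{gathered}
\widetilde Z_k^{\rm A}=\frac{\pi^{k^2}\det[\gamma_{ab}]_{a,b=1}^k}{\prod_{j=0}^{k-1}(j!)^2},\qquad
\widetilde Z_k^{\rm AI^\dag}=\frac{\pi^{2k^2}(\pi/2)^{k/2}\Pf[(b-a)\gamma_{ab}]_{a,b=1}^{2k}}{\prod_{j=0}^{k-1}[(2j+1)!]^2},\\
\widetilde Z_k^{\rm AII^\dag}=\Big(\frac{\sqrt\pi}{2^{5/4}\arccoth\sqrt2}\Big)^k\,\frac{(2\pi)^{2k^2}\Pf[(f_{ab}-f_{ba})\gamma_{ab}]_{a,b=1}^{2k}}{\prod_{j=0}^{k-1}[(2j)!]^2}.
\end{gathered}
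\end{equation}
\end{theorem}

\begin{proof}
Let $z_0=1$, and take $\chi,\eta$ real at first. Insert~\eqref{Qinf} into~\eqref{master} and write $S=\sqrt2AA^\dag$, using~\eqref{wishart}. The total exponent is
\begin{multline*}
\frac12\Tr\hat\chi U^\dag\hat\eta U-\frac14\Tr\big(\sqrt2AA^\dag+U\hat\chi U^\dag+\hat\eta\big)^2\\
=-\frac12\Tr(\chi^2+\eta^2)-\frac1{\sqrt2}\Tr U^\dag AA^\dag U\hat\chi-\frac1{\sqrt2}\Tr AA^\dag\hat\eta-\frac12\Tr(AA^\dag)^2 .
\end{multline*}
Lemma~\ref{lem:polar} with $P=\one_{2k}$ replaces $U^\dag AA^\dag U$ by $A^\dag A$. Hence
\[
\lim_{N\to\infty}\Psi_{N,k}(\chi,\eta)=c\,e^{-\frac12\Tr(\chi^2+\eta^2)}I_k(\chi,\eta).
\]
This holds for complex $\chi,\eta$ too, as both sides are entire. We insert it into~\eqref{ratio}, together with $\Psi_{N,1}(\chi_j,\eta_j)\to e^{\chi_j\eta_j}\De(y_j)$, and obtain~\eqref{edgek}. The values~\eqref{constants} are computed in Appendix~\ref{app}.
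\end{proof}

\section{Conclusions and open problems}\label{sec:concl}

The bulk and edge limits of~\cite{AAKP} are two limits of the single formula~\eqref{exact}. The symmetry class enters it through the algebra $\cM$, which fixes both the group $\cG$ and the exponent $\nu$. The group gives the Goldstone manifold in the bulk. The exponent gives the profiles $1$, $1-|z_0|^2$ and $(1-|z_0|^2)^{-1}$ for a single pair, as well as the powers of $N$ at the edge.

Lemma~\ref{lem:polar} uses only the unitary invariance of the dual measure. It would be interesting to see which other symmetry classes admit a formula like~\eqref{exact}, and whether there is one for ratios of characteristic polynomials. The latter would give access to eigenvalue correlations, which could be compared with the joint densities recently obtained in~\cite{XCR}.

\appendix
\section{Normalisation constants at the edge}\label{app}

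This evaluation is independent of the limits above and follows~\cite{AAKP}. Let $(\beta,m)=(2,k)$, $(4,k)$ and $(1,2k)$ in classes A, AI$^\dag$ and AII$^\dag$. The $m$ independent eigenvalues $\lambda_j$ of $A^\dag A$ carry a measure proportional to $|\Delta(\lambda)|^\beta\prod_j\lambda_j^{\beta/2-1}d\lambda_j$, where $\Delta$ is the Vandermonde determinant~\cite[Ch.~3]{LogGas}. Define
\[
\Lambda[\omega]=\frac1{m!}\int_{\mathbb R_+^m}|\Delta(\lambda)|^\beta\prod_{j=1}^m\omega(\lambda_j)\,d\lambda_j .
\]
Comparison with the Gaussian integral over the $\beta m^2$ real components of $A$ yields
\[
I_k(0,0)=\pi^{\beta m^2/2}\,\frac{\Lambda[\omega]}{\Lambda[\lambda^{\beta/2-1}e^{-\lambda}]},
\]
with $\omega(\lambda)=e^{-\lambda^2}$, $\lambda e^{-\lambda^2}$ and $\lambda^{-1/2}e^{-\lambda^2/2}$, respectively.

The denominator is the Laguerre form of Selberg's integral~\cite[Eq.~(17.6.5)]{Mehta}, with value $\prod_{j=1}^m[\Gamma(j\beta/2)^2/\Gamma(\beta/2)]$. In the three classes this is the product over $0\leq j<k$ of $(j!)^2$, $[(2j+1)!]^2$ and $[4^{-j}(2j)!]^2$.

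The identities of Andr\'eief and de Bruijn~\cite{Mehta,deBruijn} express the numerator as
\begin{align*}
\beta=2:\quad&\det\Big[\int_0^\infty d\lambda\,\lambda^{a+b-2}\omega(\lambda)\Big]_{a,b=1}^k=2^{-k}\det[\gamma_{ab}],\\
\beta=4:\quad&\Pf\Big[(b-a)\int_0^\infty d\lambda\,\lambda^{a+b-3}\omega(\lambda)\Big]_{a,b=1}^{2k}=2^{-k}\Pf[(b-a)\gamma_{ab}],\\
\beta=1:\quad&\Pf[m_{ab}-m_{ba}]_{a,b=1}^{2k},\qquad m_{ab}=\int_{0<\lambda<\lambda'}d\lambda\,d\lambda'\,\lambda^{a-1}(\lambda')^{b-1}\omega(\lambda)\omega(\lambda').
\end{align*}
In the last line we substitute $(\lambda,\lambda')=\varrho\,(\sqrt x,\sqrt{1-x})$. The integral over $\varrho$ is a Gamma-function, and
\[
m_{ab}=2^{(a+b-5)/2}\gamma_{ab}\int_0^{1/2}dx\,x^{(2a-5)/4}(1-x)^{(2b-5)/4}=2^{-1/4}\gamma_{ab}f_{ab},
\]
by termwise integration of the binomial series. Finally, \eqref{edge1} and~\eqref{edge2} give $\De(0)=1/2$, $1/\sqrt{2\pi}$ and $\arccoth(\sqrt2)/(2\sqrt\pi)$. Collecting the factors yields~\eqref{constants}.

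\end{document}
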